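\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HC}{\Hom(C_{2r+1},K_{n+2})}
\newcommand{\HK}{\Hom(K_2,K_{n+2})}

\begin{document}

\title[A proof by double counting]
{A proof of $w_1^n(\Hom(C_{2r+1},K_{n+2}))=0$\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Schultz's theorem, conjectured by Babson and
Kozlov, that $w_1^n(\HC)=0$. We add up the cochain maps induced by all
the edges of the cycle. The sum preserves $w_1^n$ because the number of
edges is odd, and it sends a cocycle representing $w_1^n$ to zero
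because every vertex lies on two edges.
\end{abstract}

\maketitle

\section{Introduction}

For finite simple graphs $T$ and $G$, the complex $\Hom(T,G)$ has one
cell for each family $\phi=(\phi_v)_{v\in V(T)}$ of non-empty subsets
of $V(G)$ such that all of $\phi_u$ is adjacent to all of $\phi_v$
whenever $uv$ is an edge of~$T$. This cell is the product of the
simplices with vertex sets~$\phi_v$. A reflection of the odd cycle
$C_{2r+1}$ makes $\Hom(C_{2r+1},G)$ a free $\Z_2$-space. For a free
$\Z_2$-space~$Z$ we write $w_1(Z)\in H^1(Z/\Z_2;\Z_2)$ for the
Stiefel--Whitney class of the double cover $Z\to Z/\Z_2$. Our subject
is the following theorem.

\begin{thm}[Schultz \cite{S1}]\label{thm:main}
For all $r\ge1$ and $n\ge0$ we have $w_1^n(\HC)=0$.
\end{thm}

Babson and Kozlov \cite{BK2} had proved this for odd~$n$ by spectral
sequences and conjectured it in general. An $(n+2)$-colouring of~$G$
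induces an equivariant map $\Hom(C_{2r+1},G)\to\HC$, so the theorem
rules out such a colouring when $w_1^n(\Hom(C_{2r+1},G))\ne0$. This
applies in particular when $\Hom(C_{2r+1},G)$ is $(n-1)$-connected,
which is the conjecture of Lov\'asz settled in~\cite{BK2}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
For $n=0$ the theorem says that an odd cycle has no $2$-colouring. To
see this, count the red ends of edges: each edge contributes one, so
the total is odd, and each red vertex contributes two, so the total is
even. We show that the same count works for every~$n$, if a vertex is
called red when it carries all of the colours $1,\dots,n+1$. The count
by edges is Proposition~\ref{prop:edges} and gives~$w_1^n$. The count
by vertices is Proposition~\ref{prop:vertices} and gives~$0$.

\subsection{Earlier short proofs}
The proofs in \cite{S1,K,S2} pull $w_1^n$ back from the sphere $\HK$
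along the one edge that the reflection flips, and then have to move the
resulting class along the cycle to the fixed vertex. In \cite{S1} this
is done by Poincar\'e duality in a quotient of a product of spheres.
Kozlov~\cite{K} constructs an $(n-1)$-cochain for each vertex,
determines its coboundary by a case analysis, and forms a telescoping
sum. Schultz's second proof~\cite{S2}, which extends ideas of
\v Zivaljevi\'c~\cite{Z}, constructs a homotopy from the restriction
map to an invariant map and then chases a diagram of transfer
sequences.

Using all edges at once removes this step. We obtain a representative
of $w_1^n$ which is zero on every cell, so there is no homotopy to
construct and no coboundary to compute. In return we need the
naturality of $w_1^n$ for cochain maps as well as for continuous maps.
This is the naturality of a connecting homomorphism, and it involves
nothing about graphs.

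\subsection{Acknowledgements}
The cocycle in Lemma~\ref{lem:sphere} is the one from which Kozlov
starts in~\cite{K}, and it is well known that $\HK$ is a
sphere~\cite{BK1}. Lemma~\ref{lem:natural} is classical. For
chain-level arguments of Borsuk--Ulam type see Walker~\cite{W} and,
recently, Wu and Yang~\cite{WY}. Our sum is an instance of the familiar
device of averaging modulo~$2$ over a group of odd order, here the
rotations of the cycle. A related sum over the edges of a single
homomorphism $C_{2r+1}\to G$ is used for another purpose by Simons,
Tardif and Wehlau~\cite{STW}.

\section{The map $C^*(\HK)\to C^*(\HC)$}\label{sec:map}

Cochains are cellular with coefficients in~$\Z_2$. We view a
$k$-cochain as a function on all cells which is zero outside
dimension~$k$, and write $1$ for the constant $0$-cochain. A
\emph{free complex} is a cell complex~$Z$ with an involution~$\tau$
that permutes the cells freely. We identify $C^*(Z/\Z_2)$ with the
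complex of $\tau$-invariant cochains on~$Z$.

\begin{lem}\label{lem:natural}
Let $X$ and $Y$ be free complexes and $F\colon C^*(Y)\to C^*(X)$ a
cochain map with $F\tau=\tau F$ and $F(1)=1$. Then the induced map
$\bar F\colon H^*(Y/\Z_2)\to H^*(X/\Z_2)$ sends $w_1^n(Y)$
to~$w_1^n(X)$.
\end{lem}

\begin{proof}
For a free complex~$Z$ let $d$ be the connecting homomorphism of the
exact sequence
\[
0\longrightarrow C^*(Z/\Z_2)\longrightarrow C^*(Z)
\xrightarrow{\,1+\tau\,}C^*(Z/\Z_2)\longrightarrow0.
\]
Recall that $w_1^n(Z)=d^n(1)$. (For the contractible space $S^\infty$
the map $d$ is onto in positive degrees, so both sides generate
$H^n(\R P^\infty)$. Now pull back along an equivariant cellular map
$Z\to S^\infty$.) Since $F$ maps the sequence for~$Y$ to the sequence
for~$X$, we have $\bar F(d^n(1))=d^n(\bar F(1))=d^n(1)$.
\end{proof}

\begin{nota}
From now on $X=\HC$ and $Y=\HK$. A cell of~$Y$ is a pair $(A,B)$ of
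disjoint non-empty subsets of $\{1,\dots,n+2\}$. A cell of~$X$ is a
family $\phi=(\phi_i)$, indexed by the integers modulo $2r+1$, such
that every $(\phi_{i-1},\phi_i)$ is a cell of~$Y$. Points of $X$
and~$Y$ are tuples of points of the standard simplex in~$\R^{n+2}$,
and the involutions are
\[
(\tau x)_i=x_{-1-i},\qquad \tau(y,y')=(y',y).
\]
Both complexes are free, since $\phi_{-1}\ne\phi_0$ and $A\ne B$.
\end{nota}

\begin{defn}
Let $f_i\colon X\to Y$ be the restriction to the $i$-th edge,
$f_i(x)=(x_{i-1},x_i)$, and put
\[
F=\sum_{i=0}^{2r}f_i^*\colon C^*(Y)\to C^*(X).
\]
\end{defn}

The map $f_i$ projects the cell~$\phi$ onto the cell
$(\phi_{i-1},\phi_i)$, homeomorphically unless the dimension drops.
Thus it is cellular, and for a $k$-cochain~$c$ and a $k$-cell~$\phi$
we have $(f_i^*c)(\phi)=c(\phi_{i-1},\phi_i)$.

\begin{prop}\label{prop:edges}
$\bar F(w_1^n(Y))=w_1^n(X)$.
\end{prop}

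\begin{proof}
We have $f_i(\tau x)=(x_{-i},x_{-i-1})=\tau f_{-i}(x)$, so $F$ commutes
with~$\tau$. Also $F(1)=(2r+1)\cdot1=1$. Hence
Lemma~\ref{lem:natural} applies.
\end{proof}

\section{$\bar F(w_1^n(\HK))=0$}

For a set $A$ of colours put $\rho(A)=1$ if $A=\{1,\dots,n+1\}$, and
$\rho(A)=0$ otherwise.

\begin{lem}\label{lem:sphere}
The function $\omega(A,B)=\rho(A)+\rho(B)$ is an invariant $n$-cocycle
on~$Y$ which represents $w_1^n(Y)$.
\end{lem}

\begin{proof}
The map $(y,y')\mapsto y-y'$ is a homeomorphism from~$Y$ to the
$n$-sphere
\[
\textstyle\{z\in\R^{n+2}\colon\sum_j z_j=0,\ \sum_j|z_j|=2\};
\]
its inverse splits $z$ into its positive and negative parts. It turns
$\tau$ into $z\mapsto-z$. So $Y/\Z_2\cong\R P^n$, and $w_1^n(Y)$ is the
generator of $H^n(Y/\Z_2)$. As in any closed connected $n$-manifold,
this generator is represented by the indicator function of any one
$n$-cell. Finally, $\omega$ is the indicator function of the orbit of
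the $n$-cell $(\{1,\dots,n+1\},\{n+2\})$, because $\{n+2\}$ is the only
non-empty set of colours disjoint from $\{1,\dots,n+1\}$.
\end{proof}

\begin{prop}\label{prop:vertices}
$F(\omega)=0$.
\end{prop}

\begin{proof}
On every $n$-cell $\phi$ of~$X$,
\[
F(\omega)(\phi)=\sum_{i=0}^{2r}\bigl(\rho(\phi_{i-1})+\rho(\phi_i)\bigr)
=2\sum_{i=0}^{2r}\rho(\phi_i)=0.\qedhere
\]
\end{proof}

\section{Result}

Comparing the two counts gives Theorem~\ref{thm:main}.

\begin{thm*}
For all $r\ge1$ and $n\ge0$ we have $w_1^n(\HC)=0$.
\end{thm*}

\begin{proof}
By Proposition~\ref{prop:edges}, Lemma~\ref{lem:sphere} and
Proposition~\ref{prop:vertices},
\[
w_1^n(X)=\bar F(w_1^n(Y))=[F(\omega)]=0.\qedhere
\]
\end{proof}

\begin{rem}
The same count recovers the generalisation in~\cite{S2}: for any
graph~$G$, if $w_1^{n+1}(\Hom(K_2,G))=0$ then
$w_1^n(\Hom(C_{2r+1},G))=0$. Indeed, Section~\ref{sec:map} applies
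with $G$ in place of $K_{n+2}$. The hypothesis says that
$d(w_1^n(Y))=0$, so $w_1^n(Y)=[a+\tau a]$ for a cocycle $a\in C^n(Y)$,
which we may change by a coboundary. The first projection~$p$ from~$Y$
to the neighbourhood complex of~$G$ is a homotopy equivalence
\cite[proof of Prop.~4.2]{BK1}, so we may take $a=p^*b$. Since
$p\tau f_i=pf_{i+1}$, we get
$F(a+\tau a)=2\sum_i(pf_i)^*b=0$.
\end{rem}

\end{document}
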